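\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Meq{M^{eq}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathfrak d}
\newcommand\cW{\mathcal W}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\jl{\langle\lambda\rangle}

\title{On global uniqueness of coefficient identification in the Bloch-Torrey equation from a single magnetic resonance signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the signal of one receive coil, recorded during one arbitrarily short radio frequency pulse, determines all coefficients of the convective Bloch-Torrey equation in the region that is excited and seen by the coil. These are the spin density, both relaxation times, the field inhomogeneity, the diffusion tensor, the velocity and the transmit field. The result is global, needs no ansatz space, and allows measurable coefficients, degenerate diffusion and time dependent flow. The field gradient is explicit: an arbitrarily small lacunary series is added to a given waveform. For stationary flow it can be chosen real analytic. We also prove linearized uniqueness, and global Lipschitz stability from finitely many samples on compact subsets of finite dimensional spaces. A counterexample shows that the usual pair of excitation and inversion recovery scans, with pulses of finite duration, can fail to give uniqueness without an ansatz space.
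\end{abstract}

\section{Introduction}

Model based magnetic resonance imaging (MRI) regards the coil voltages as observations of a solution to the Bloch-Torrey equation \cite{Torrey}, and the images as coefficients of this PDE. Of primary interest are the equilibrium magnetization $\Meq$, which is proportional to the spin density, the spin-lattice relaxation rate $R_1$, and the complex rate $R_2^*$, which combines spin-spin relaxation with the field inhomogeneity. The equation also contains a diffusion tensor $D$, a velocity $v$ and the profile $c^+$ of the transmitted field. All of these depend on three space variables, while a coil delivers one function of time.

Uniqueness for this problem was studied by Kaltenbacher \cite{K1}. Her main result for the PDE \cite[Section 3.1.3]{K1} is local uniqueness and Lipschitz stability of $(\Meq,R_1)$ from two scans with short pulses. It assumes that $R_2^*$, $D$, $c^+$ are known and nearly constant, that $v$ is known and small, and that $R_1$ is nearly constant. Moreover, the unknowns must lie in an ansatz space on which the sampled Fourier transform is stably invertible. For finite acquisition time such a space is finite dimensional, see Remark~\ref{rem:stab}. If $D=0$, a third scan gives $R_2^*$ as well.

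In the presence of diffusion, uniqueness of $(\Meq,R_1,R_2^*)$ has, to our knowledge, only been proved in the linearized sense, at special reference states and again on ansatz spaces. See \cite[Section 3.2]{K1} and the extension to general pulses in \cite{K2}. Both papers argue from the dimension of the data that an ansatz space is to be expected, and \cite{K1} leaves the identification of $D$, $v$ and the coil profiles open. For the Bloch ODE with the magnetization itself as data we refer to \cite{DHP}.

We show that a suitable field gradient removes these restrictions. Our results are as follows.
\begin{itemize}
\item One scan with one coil determines $(\Meq,R_1,R_2^*,D,v,c^+)$ globally, with $\Meq\in L^2$ and the other coefficients in $L^\infty$ (Theorem~\ref{thm:main}). A single rectangular pulse of any duration and any nonzero amplitude suffices. If $D$ is positive definite and the flow is known, the coil sensitivity is determined too, up to a constant (Corollary~\ref{cor:coil}).
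\item The linearization is injective at every such coefficient vector (Theorem~\ref{thm:lin}). On compact subsets of finite dimensional spaces, finitely many samples give global Lipschitz stability (Theorem~\ref{thm:stab}).
\item With instantaneous pulses and a short inversion time, the two scans of \cite{K1} determine $(\Meq,R_1,R_2^*,D)$ (Theorem~\ref{thm:ideal}). With pulses of finite duration they can fail to determine $(\Meq,R_1)$, even locally (Proposition~\ref{prop:counter}). We also show that the temporal regularity we require of $v$ is sharp (Proposition~\ref{prop:sharp}).
\end{itemize}

The essential design choice is to add a small lacunary cosine series to the gradient and to keep it switched on during the pulse. The signal is then either received during the pulse, as in continuous SWIFT \cite{SWIFT}, or sampled right after pulses of varying duration. Finitely many superimposed oscillations are used in practice to improve sampling, see, e.g., \cite{Wave}. Our theorem uses infinitely many, and we do not claim a stability rate in infinite dimensions.

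The proof rests on an operation that reads off the response of the signal at the lacunary frequencies. It acts like a derivative with respect to the position in k-space and obeys the product rule. This is a Fourier analytic variant of the Gubinelli derivative \cite{Gubinelli}. The idea of differentiating an identity repeatedly with respect to a rough driving signal comes from work on hypoellipticity and mixing \cite{HairerPillai,KNS}. That a single input can identify a whole system is a classical theme in control theory \cite{Sussmann,SontagWang}; see also \cite{BHOT}, where rough inputs are used for this purpose. None of these results is needed in our proofs.

After fixing the model in Subsection~\ref{sec:setting}, we develop this calculus for the forward problem in Section~\ref{sec:forward}. Section~\ref{sec:uniqueness} contains the uniqueness and stability results and the counterexamples. Three technical proofs are deferred to the appendix.

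\subsubsection*{Notation}
\begin{itemize}
\item The space variable is $r=(r_1,r_2,r_3)$, and $x$ is the vector of unknown coefficients. A prime denotes the time derivative.
\item Quantities belonging to a second vector $\tilde x$ carry a tilde, and $\delta D=\tilde D-D$, etc.
\item We write $\widehat f(\lambda)=\int f(t)e^{-i\lambda t}\,dt$ and $\jl=(1+\lambda^2)^{1/2}$. The dot product is bilinear.
\item Identities between measurable functions are meant almost everywhere.
\end{itemize}

\subsection{Problem setting}\label{sec:setting}
Let $\Omega\subseteq\mathbb R^3$ be a bounded Lipschitz domain, $0<T<\infty$ and $\gamma>0$. The \textbf{PDE model} is the rotating frame system of \cite{K1} for the complex transversal magnetization $m$ and the real longitudinal magnetization $z$,
\begin{equation}\label{BT}
\begin{aligned}
&m'-\nabla\cdot(D\nabla m)+v\cdot\nabla m+\bigl(R_2^*+i\gamma\, r\cdot G(t)\bigr)m=i\gamma\,c^+p(t)\,z,\\
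&z'-\nabla\cdot(D\nabla z)+v\cdot\nabla z+R_1(z-\Meq)=\gamma\Re\bigl(i\,m\,\overline{c^+p(t)}\bigr),\\
&m(0)=0,\qquad z(0)=\Meq .
\end{aligned}
\end{equation}
The controls are the field gradient $G\in L^\infty(0,T;\mathbb R^3)$ and the pulse envelope $p\in L^\infty(0,T;\mathbb C)$. We impose homogeneous Dirichlet conditions on $\Gamma_D\subseteq\partial\Omega$. On the remaining part $\Gamma_I$ we impose homogeneous impedance conditions, with bounded coefficients $\beta_\perp\ge0$ for $m$ and $\beta_z\ge0$ for $z$. Unless stated otherwise, two media that we compare may have different boundary conditions.

The \textbf{unknowns} are $x=(\Meq,R_1,R_2^*,D,v,c^+)$. Only $v$ may depend on time. We call $x$ \emph{admissible} if
\begin{itemize}
\item $0\le\Meq\in L^2(\Omega)$, $0<R_1\in L^\infty(\Omega)$ and $R_2^*,c^+\in L^\infty(\Omega;\mathbb C)$;
\item $D\in L^\infty(\Omega;\mathbb R^{3\times3})$ is symmetric and nonnegative definite, and for $\beta\in\{\beta_\perp,\beta_z\}$ the operator
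\begin{equation}\label{closable}
\phi\mapsto\bigl(D^{1/2}\nabla\phi,\ \beta^{1/2}\phi|_{\Gamma_I}\bigr)\in L^2(\Omega)^3\times L^2(\Gamma_I),
\end{equation}
defined on Lipschitz functions vanishing on $\Gamma_D$, is closable in $L^2(\Omega)$;
\item $v=D^{1/2}b$ with $b\in L^\infty((0,T)\times\Omega;\mathbb R^3)$.
\end{itemize}
Closability just says that the energy space embeds into $L^2(\Omega)$. It holds for every uniformly positive definite $D$. With Dirichlet or Neumann conditions it also holds if $D$ is comparable to a constant semidefinite matrix, which includes the Bloch ODE $D=0$. The last condition excludes flow in directions without diffusion, as do the uniqueness results of \cite{K1}.

The \textbf{observation} is the signal of one coil with sensitivity $c^-\in L^2(\Omega;\mathbb C)$,
\begin{equation}\label{obs}
y(t)=\int_\Omega c^-(r)\,m(t,r)\,dr .
\end{equation}

\section{The forward problem}\label{sec:forward}

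\subsection{Well-posedness and initial excitation}\label{sec:wellposed}
Let $V_\perp$ and $V_z$ be the domains of the closures of \eqref{closable}, with the graph norms. On these spaces we put $D\nabla\phi=D^{1/2}(D^{1/2}\nabla\phi)$ and $v\cdot\nabla\phi=b\cdot D^{1/2}\nabla\phi$. By approximation, the product rule with Lipschitz functions holds, and $v\cdot\nabla\phi=0$ wherever $v=0$. The gradient is also \emph{local}: on an open set $U\subseteq\Omega$, the function $D^{1/2}\nabla\phi$ depends only on $\phi|_U$ and $D|_U$. To see this, multiply the difference of two approximating sequences by a function in $C_c^\infty(U)$ and use closability.

We regard $u=(\Re m,\Im m,z)$ as an element of the complex spaces
\[
V=V_\perp\times V_\perp\times V_z\ \subseteq\ H=L^2(\Omega;\mathbb C^3)\ \subseteq\ V^* .
\]
The inner product of $V$ defines a selfadjoint operator $A=\operatorname{diag}(A_\perp,A_\perp,A_z)\ge1$, which realizes $1-\nabla\cdot(D\nabla\,\cdot)$, and $V$ is the domain of $A^{1/2}$. System \eqref{BT} takes the form
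\begin{equation}\label{abstract}
u'+\mathcal L_x(t)u=f,\qquad f=(0,0,R_1\Meq),
\end{equation}
where $\mathcal L_x(t)-A$ is bounded in $L(V,H)$. By Lions' theorem \cite[Chapter 3]{LM}, for any $u(0)\in H$ and $f\in L^2(0,T;V^*)$ there is a unique solution $u\in C([0,T];H)\cap L^2(0,T;V)$. If $f=f_1+f_2$, testing with $u$ and Gronwall's inequality give
\begin{equation}\label{energy}
\|u\|_{C([0,t];H)}+\|u\|_{L^2(0,t;V)}\le C\bigl(\|u(0)\|_H+\|f_1\|_{L^1(0,t;H)}+\|f_2\|_{L^2(0,t;V^*)}\bigr),\quad t\le T.
\end{equation}
As in \cite[Section 2.1]{K1}, the terms containing $G$ and $p$ are skew symmetric, so $C$ does not depend on the controls.

We use pulses that start at $t=0$ and satisfy, for some $\eps\in(0,T]$,
\begin{equation}\label{P}
p(t)\ne0\ \text{ for }t\in(0,\eps),\qquad p_*=\lim_{t\searrow0}\frac{p(t)}{|p(t)|}\ \text{ exists}.\tag{P}
\end{equation}
This covers continuous, rectangular and sinc envelopes. Such a pulse reaches almost every point at which there are spins and a transmit field.

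\begin{lemma}\label{lem:excite}
Assume \eqref{P}, and let $c^+\Meq\neq0$ on a measurable set $U\subseteq\Omega$. If $h$ is a measurable function of $r$ with $h\,m=0$ on $(0,\eps)\times U$, then $h=0$ on $U$.
\end{lemma}
\begin{proof}
Put $\Theta(t)=\int_0^t|p|$. Estimate \eqref{energy}, applied to the first equation in \eqref{BT} alone, gives $\|m\|_{L^2(0,t;V_\perp)}\le C\Theta(t)$. By Duhamel's formula,
\[
m(t)=i\gamma\int_0^te^{-(t-\vartheta)A_\perp}\bigl[c^+p(\vartheta)z(\vartheta)\bigr]\,d\vartheta+O\bigl(t^{1/2}\Theta(t)\bigr)\quad\text{in }L^2(\Omega).
\]
Hence $m(t)/\Theta(t)\to i\gamma p_*c^+\Meq$ in $L^2(\Omega)$ as $t\searrow0$. On $U\cap\{h\ne0\}$ the left hand side vanishes, so this set is null.
\end{proof}

\subsection{Lacunary field gradients}\label{sec:lacunary}
Fix $s>0$, $\varrho\ge0$ and $\kappa\in\mathbb R\setminus\{0\}$, and define
\begin{equation}\label{W}
W_j(t)=\sum_{n=0}^\infty\lambda_{j,n}^{-s}\,e^{-\varrho\lambda_{j,n}}\cos(\lambda_{j,n}t),\qquad\lambda_{j,n}=2^{3n+j},\quad j=1,2,3.
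\end{equation}
For $\varrho=0$ these are Weierstrass functions, of class $C^s$ if $s\notin\mathbb N$. For $\varrho>0$ they are real analytic.

Let $I\subseteq(0,T)$ be an open interval. We call a function on $I$ with values in a Banach space \emph{regular} if
\begin{itemize}
\item in case $\varrho=0$, it is locally of H\"older class $C^\sigma$ for some $\sigma>s+1$;
\item in case $\varrho>0$, it is the restriction of an entire function.
\end{itemize}
Time independent functions are always regular. Our assumption on the interval $I$ is
\begin{equation}\label{G}
G=G^0+\kappa W\ \text{ on }I,\qquad G^0,\ p\ \text{ and }\ b:I\to L^\infty(\Omega)^3\ \text{ are regular}.\tag{G}
\end{equation}
The simplest example is $G^0=0$ with constant $p$ and stationary flow. If $s>1$ or $\varrho>0$, a small $\kappa$ changes both the amplitude and the slew rate of $G^0$ by as little as we wish.

Let $Z$ be a complex Banach space. For $\varrho=0$ put $\cO(Z)=L^1_{loc}(I;Z)$. For $\varrho>0$ let $\cO(Z)$ consist of the functions on $I$ that extend continuously to $\Sigma=I-i[0,\varrho]$ and holomorphically to its interior. Write $f_\eta(t)=f(t-i\eta)$ for $0\le\eta\le\varrho$. By the reflection principle, each of $f_0$ and $f_\varrho$ determines the extension. In particular, a differential equation $f'=g$ on $I$ with $f,g\in\cO(Z)$ holds on every line $I-i\eta$, as its integrated form shows.

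For $\sigma\ge0$ let $\cE^\sigma(Z)$ be the set of $f\in\cO(Z)$ with
\[
\sup_{0\le\eta\le\varrho}\ \sup_{\lambda\in\mathbb R}\ \jl^\sigma\bigl\|\widehat{\chi f_\eta}(\lambda)\bigr\|_Z<\infty\quad\text{for all }\chi\in C_c^\infty(I;\mathbb C).
\]
Then $\cE^0=\cO$, and the elements of $\cE^\sigma$ are continuous if $\sigma>1$. We say that $f\in\cE^{s+1}(Z)$ belongs to $\cW(Z)$ if there are continuous functions $\dd_jf\in\cO(Z)$, $j=1,2,3$, such that
\begin{equation}\label{demod}
\lim_{n\to\infty}\frac{2i}{\gamma\kappa}\,\lambda_{j,n}^{s+1}\,\widehat{\chi f_\varrho}(\lambda_{j,n})=\int_I\chi\,(\dd_jf)_\varrho\,dt\quad\text{in $Z$, for all }\chi\in C_c^\infty(I;\mathbb C).
\end{equation}
The \emph{demodulation} $\dd_jf$ is uniquely determined by the values of $f$ on $I$ and depends linearly on $f$.

\begin{lemma}\label{lem:calculus}
The following hold, where products are taken with respect to any bounded bilinear map between Banach spaces.
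\begin{enumerate}
\item[(a)] Regular functions $f$ belong to $\cW$, and $\dd_jf=0$.
\item[(b)] If $f\in\cE^{s+1}$ and $g\in\cE^\sigma$ with $0\le\sigma\le s+1$, then $fg\in\cE^\sigma$.
\item[(c)] If $f,g\in\cW$, then $fg\in\cW$ and $\dd_j(fg)=(\dd_jf)g+f\,\dd_jg$.
\item[(d)] If $g\in\cE^\sigma$, then $W_lg\in\cE^{\min\{\sigma,s\}}$. If $\sigma>s$, then as $n\to\infty$
\[
2\lambda_{j,n}^s\,\widehat{\chi(W_lg)_\varrho}(\lambda_{j,n})\to
\begin{cases}\int_I\chi g_\varrho\,dt&\text{if }l=j,\\0&\text{if }l\neq j.\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:calculus}.
\end{proof}
By (a) and (c), $\dd_j$ commutes with bounded linear operators that depend regularly on time.

\subsection{Demodulation of the state}
Let $X_ju=r_j(-u_2,u_1,0)$. This operator is bounded on $V$ and corresponds to $(m,z)\mapsto(ir_jm,0)$. Under \eqref{G}, equation \eqref{abstract} reads
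\begin{equation}\label{split}
u'+Au+B(t)u+\gamma\kappa\sum_{l=1}^3W_l(t)X_lu=f\quad\text{on }I,
\end{equation}
with a regular function $B:I\to L(V,H)$. Initial values play no role in the next result.

\begin{proposition}\label{prop:state}
Let $x$ be admissible and assume \eqref{G}.
\begin{enumerate}
\item[(a)] Let $u\in C(\bar I;H)\cap L^2(I;V)$ solve \eqref{split}. Suppose that $f\in H$ is constant, or that $\varrho=0$ and $f\in\cW(V^*)$. Then $u\in\cW(V)$ and $\dd_ju=-X_ju$.
\item[(b)] If $\zeta\in\cW(V_z)$, $g\in\cW(L^2(\Omega))$ and $\zeta'+A_z\zeta=g$, then $\zeta'\in\cW(L^2(\Omega))$ and $\dd_j\zeta'=\dd_jg$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the spectral theorem, $\cR(\lambda)=(i\lambda+A)^{-1}$ satisfies
\begin{equation}\label{resolvent}
\|\cR(\lambda)\|_{V^*\to V}\le1,\qquad\|\cR(\lambda)\|_{H\to V}\le\jl^{-1/2},\qquad\|\cR(\lambda)\|_{V\to V}=\|\cR(\lambda)\|_{H\to H}\le\jl^{-1}.
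\end{equation}
Moreover, as $\lambda\to\infty$, we have $\cR(\lambda)\to0$ strongly from $V^*$ to $V$, and $i\lambda\cR(\lambda)\to1$ strongly on $V$ and on $H$.

(a) We have $u\in\cO(V)=\cE^0(V)$. This is clear for $\varrho=0$, and is shown in Appendix~\ref{app:holo} for $\varrho>0$. Multiply \eqref{split} on the line $I-i\eta$ by $\chi$ and take Fourier transforms. Omitting the index $\eta$, we get
\begin{equation}\label{FTstate}
\widehat{\chi u}=\cR\,\widehat{\chi f}+\cR\bigl(\widehat{\chi'u}-\widehat{\chi Bu}\bigr)-\gamma\kappa\sum_l\cR\,\widehat{\chi W_lX_lu}.
\end{equation}
Suppose that $u\in\cE^\sigma(V)$ with $0\le\sigma\le s+1$. By \eqref{resolvent} and Lemma~\ref{lem:calculus}, the $V$ norms of the three terms on the right are, uniformly in $\eta$,
\[
O(\jl^{-s-1}),\qquad O(\jl^{-\sigma-1/2}),\qquad O(\jl^{-\min\{\sigma,s\}-1}).
\]
Thus $u\in\cE^{\min\{\sigma+1/2,\,s+1\}}(V)$, and finitely many steps give $u\in\cE^{s+1}(V)$.

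Now take $\eta=\varrho$ and $\lambda=\lambda_{j,n}$ in \eqref{FTstate}, and multiply by $2i\lambda^{s+1}/(\gamma\kappa)$. The first term becomes $\cR(\lambda)$ applied to a convergent sequence in $V^*$, so it tends to zero in $V$. The second is $O(\lambda^{-1/2})$. The third equals
\[
-i\lambda\cR(\lambda)\sum_l2\lambda^s\,\widehat{\chi W_lX_lu}(\lambda),
\]
and tends to $-\int_I\chi X_ju_\varrho\,dt$ by Lemma~\ref{lem:calculus}(d).

(b) With $\cR$ now the resolvent of $A_z$, on each line we have
\[
\widehat{\chi\zeta'}=i\lambda\cR(\lambda)\,\widehat{\chi g}+\bigl(i\lambda\cR(\lambda)-1\bigr)\widehat{\chi'\zeta}.
\]
In $L^2(\Omega)$ the right hand side is continuous in $\eta$ and uniformly $O(\jl^{-s-1})$. By Fourier inversion, $\zeta'=g-A_z\zeta\in\cO(V_z^*)$ is continuous on $\Sigma$ with values in $L^2(\Omega)$. Hence it belongs to $\cE^{s+1}(L^2(\Omega))$. The limit \eqref{demod} follows from $i\lambda\cR(\lambda)\to1$.
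\end{proof}

For the solution of \eqref{BT}, part (a) says
\begin{equation}\label{dm}
\dd_jm=-ir_jm,\qquad\dd_j\overline m=ir_j\overline m,\qquad\dd_jz=0
\end{equation}
in the respective energy spaces. If $U\subseteq\Omega$ is open and $\omega:I\to L^\infty(U)$ is regular, then $\dd_j\Re(\omega m)=r_j\Im(\omega m)$. Since $r_j\ne0$ almost everywhere, this gives the implication
\begin{equation}\label{rule}
\Re(\omega m)=0\ \text{ on }I\times U\quad\Longrightarrow\quad\omega m=0\ \text{ on }I\times U.
\end{equation}
Applying part (b) to the second equation in \eqref{BT}, we also obtain
\begin{equation}\label{dz}
z'\in\cW(L^2(\Omega)),\qquad\dd_jz'=\gamma r_j\Re\bigl(m\,\overline{c^+p}\bigr).
\end{equation}

\section{Uniqueness}\label{sec:uniqueness}
We first treat the nonlinear problem, then its linearization and stability. The last two subsections examine conventional pulse sequences and the regularity assumption on the velocity.

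\subsection{Global uniqueness via demodulation}

\subsubsection{Recovery of the transversal magnetization}
At each instant, the signal determines the whole k-space, by a formula that does not involve the medium.

\begin{proposition}\label{prop:kspace}
Let $x$ be admissible and assume \eqref{G}. Then for all $t\in I$ and $\xi\in\mathbb R^3$,
\begin{equation}\label{formula}
\int_\Omega c^-(r)\,m(t,r)\,e^{-i\xi\cdot r}\,dr=\sum_{\alpha\in\mathbb N_0^3}\frac{\xi^\alpha}{\alpha!}\,(\dd^\alpha y)(t).
\end{equation}
In particular, $y|_I$ determines $c^-m$ on $I\times\Omega$.
\end{proposition}
\begin{proof}
By \eqref{dm}, the moments $y_\alpha=\int_\Omega c^-(-ir)^\alpha m\,dr$ belong to $\cW(\mathbb C)$, and $\dd_j$ raises the index $\alpha_j$ by one. Hence $y_\alpha=\dd^\alpha y$. As $\Omega$ is bounded, the exponential series can be integrated term by term.
\end{proof}

\subsubsection{Recovery of $D$, $v$ and $R_2^*$}
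Commutators with the coordinate functions separate the terms of a second order operator. This is the mechanism behind diffusion encoding by field gradients \cite{StejskalTanner}. We need it in a weak form that requires no smoothness.

\begin{lemma}\label{lem:comm}
Let $U\subseteq\Omega$ be open. Let $S$ be a symmetric matrix field, $Q$ and $e$ vector fields, and $q$ a scalar function, all complex valued and integrable on $U$. Suppose that
\begin{equation}\label{ell}
\ell(P,\phi)=\int_U(S\nabla P+PQ)\cdot\nabla\phi+(e\cdot\nabla P+Pq)\,\phi\ dr
\end{equation}
vanishes for all $\phi\in C_c^\infty(U)$ and all polynomials $P$ with $P(0)=0$. Then $S=0$ and $e=Q$. If in addition $Q=0$, then $q=0$.
\end{lemma}
\begin{proof}
For such $P$ and $\phi$, the expressions
\begin{align*}
\ell_j(P,\phi):=\ell(r_jP,\phi)-\ell(P,r_j\phi)&=\int_UP(S\nabla\phi)_j-\phi(S\nabla P)_j+(e_j-Q_j)P\phi\ dr,\\
\ell_j(r_lP,\phi)-\ell_j(P,r_l\phi)&=-2\int_US_{jl}\,P\phi\ dr
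\end{align*}
vanish. Take $P=r_1$. The second line gives $S=0$, and then the first gives $e=Q$. The last assertion follows from \eqref{ell}.
\end{proof}

In the next statement the factor $g$ allows for an unknown coil. For the main theorem only $g=1$ is needed.

\begin{proposition}\label{prop:transversal}
Let $x,\tilde x$ be admissible and satisfy \eqref{G}. Let $U\subseteq\Omega$ be open, and suppose that $\tilde m=gm$ on $I\times U$ with a Lipschitz function $g:\overline\Omega\to\mathbb C\setminus\{0\}$. Then the following hold on $I\times U$.
\begin{enumerate}
\item[(a)] $m\,\delta D=0$.
\item[(b)] If $\delta D=0$ on $U$, then $m\,(g\,\delta v-2D\nabla g)=0$.
\item[(c)] If $\delta D=0$ on $U$ and $g=1$, then $m\,\delta R_2^*=0$ and $p\,(\tilde c^+\tilde z-c^+z)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\mathfrak a(\psi,\phi)=\int_\Omega D\nabla\psi\cdot\nabla\phi+(v\cdot\nabla\psi+R_2^*\psi)\phi\,dr$. For a polynomial $P$ and $\phi\in C_c^\infty(U)$, consider the function of time
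\[
\ell(P,\phi)=\tilde{\mathfrak a}(P\tilde m,\phi)-\mathfrak a(Pm,g\phi).
\]
By \eqref{dm} it belongs to $\cW(\mathbb C)$, and $\dd_j\ell(P,\phi)=-i\,\ell(r_jP,\phi)$. Test the equation for $\tilde m$ with $\phi$, test the one for $m$ with $g\phi$, and subtract. The time derivatives and the terms containing $G$ cancel, leaving
\begin{equation}\label{ell1}
\ell(1,\phi)=i\gamma p\int_U(\tilde c^+\tilde z-gc^+z)\,\phi\,dr.
\end{equation}
Each $\dd_j$ annihilates the right hand side. Repeated demodulation therefore gives $\ell(P,\phi)=0$ on $I$ whenever $P(0)=0$.

At each fixed time, the product rule shows that $\ell$ has the form \eqref{ell} with
\begin{gather*}
S=gm\,\delta D,\qquad Q=\tilde D\nabla\tilde m-gD\nabla m,\qquad e=m\,(g\,\delta v-D\nabla g),\\
q=\tilde v\cdot\nabla\tilde m-g\,v\cdot\nabla m-\nabla g\cdot D\nabla m+gm\,\delta R_2^* .
\end{gather*}
Lemma~\ref{lem:comm} gives (a). If $\delta D=0$ on $U$, then $Q=mD\nabla g$ by locality, and $e=Q$ is (b). If also $g=1$, then $Q=0$ and hence $q=\delta v\cdot\nabla m+m\,\delta R_2^*=0$. Where $m\ne0$ we have $\delta v=0$ by (b), so $m\,\delta R_2^*=0$. Finally, $\ell(1,\phi)=0$, and \eqref{ell1} completes the proof of (c).
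\end{proof}

\subsubsection{Recovery of $\Meq$, $c^+$ and $R_1$}
The longitudinal equation supplies the remaining coefficients, and we arrive at our main result.

\begin{theorem}[global uniqueness of $(\Meq,R_1,R_2^*,D,v,c^+)$]\label{thm:main}
Let $x,\tilde x$ be admissible. Assume \eqref{P}, and assume \eqref{G} for both on $I=(0,\eps)$. Let $U\subseteq\Omega$ be open, for instance $U=\Omega$, with
\begin{equation}\label{visible}
c^-c^+\Meq\ne0\quad\text{almost everywhere in }U.
\end{equation}
If $y=\tilde y$ on $I$, then
\[
(\Meq,R_1,R_2^*,D,c^+)=(\tilde M^{eq},\tilde R_1,\tilde R_2^*,\tilde D,\tilde c^+)\quad\text{on }U,
\]
and $v=\tilde v$ on $(I\times U)\cap\{m\ne0\}$. Moreover:
\begin{enumerate}
\item[(i)] If $\tilde v-v$ is time independent, or continuous on $I\times U$, then $v=\tilde v$ on all of $I\times U$.
\item[(ii)] If \eqref{G} and $y=\tilde y$ also hold on another interval $J$, then $v=\tilde v$ on $(J\times U)\cap\{m\ne0\}$.
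\item[(iii)] If $\varrho>0$, it suffices that $y=\tilde y$ on a set with an accumulation point in $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
All identities below hold on $U$ or on $I\times U$.

\emph{Step 1: the transversal equation.} Proposition~\ref{prop:kspace} gives $\tilde m=m$. By Proposition~\ref{prop:transversal}(a) and Lemma~\ref{lem:excite}, $\delta D=0$. Parts (b) and (c), with the same lemma, give $m\,\delta v=0$ and $\delta R_2^*=0$. Since $p\neq0$ on $I$, they also give $\tilde c^+\tilde z=c^+z$. Letting $t\searrow0$, we find $\tilde c^+\tilde M^{eq}=c^+\Meq\ne0$. Thus $\tilde c^+/c^+>0$. For $\zeta=\tilde z-z$ we have, using \eqref{dz},
\begin{equation}\label{zeta}
\tilde c^+\zeta+\delta c^+z=0,\qquad\zeta(0)=\delta\Meq,\qquad\dd_1\zeta'=\gamma r_1\Re\bigl(m\,\overline{\delta c^+p}\bigr).
\end{equation}

\emph{Step 2: $\Meq$ and $c^+$.} At $t=0$, \eqref{zeta} says $\delta c^+=-\tilde c^+\delta\Meq/\Meq$. Differentiate the first identity in \eqref{zeta} with respect to time, apply $\dd_1$, and divide by $\gamma r_1$. This yields
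\[
0=\tilde c^+\Re\bigl(m\,\overline{\delta c^+p}\bigr)+\delta c^+\Re\bigl(m\,\overline{c^+p}\bigr)
=-\tilde c^+\,\frac{\delta\Meq}{\Meq}\,\Re\bigl(m\,\overline{(\tilde c^++c^+)p}\bigr).
\]
We use \eqref{rule} with $\omega=\mathbf 1_{\{\delta\Meq\ne0\}}\overline{(\tilde c^++c^+)p}$. As $\tilde c^++c^+\ne0$, we obtain $m\,\delta\Meq=0$. Lemma~\ref{lem:excite} gives $\delta\Meq=0$, hence $\delta c^+=0$ and $\zeta=0$.

\emph{Step 3: $R_1$.} By locality, the difference of the two longitudinal equations is now
\[
\delta v\cdot\nabla z+\delta R_1(z-\Meq)=0.
\]
Since $m\,\delta v=0$, it follows that $\delta R_1\,m\,(z-\Meq)=0$. By \eqref{dz} we have $z\in C^1(I;L^2(\Omega))$. So for almost every $r$ the function $z(\cdot,r)$ is locally absolutely continuous, and its derivative vanishes almost everywhere on the level set $\{z(\cdot,r)=\Meq(r)\}$. Consequently
\[
\delta R_1\,m\,z'=0.
\]
This is an identity in $\cW(L^1(U))$. Applying $\dd_1$ and the product rule gives
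\[
-ir_1\,\delta R_1\,m\,z'+\gamma r_1\,\delta R_1\,m\,\Re\bigl(m\,\overline{c^+p}\bigr)=0 .
\]
The first term vanishes, so $\Re(\delta R_1\overline{c^+p}\,m)=0$. By \eqref{rule} and Lemma~\ref{lem:excite}, $\delta R_1=0$.

\emph{Step 4: the remaining assertions.} If $\delta v$ is time independent, (i) follows from $m\,\delta v=0$ and Lemma~\ref{lem:excite}. If $\delta v$ is continuous and not identically zero, then $m=0$ on a nonempty open subset of $I\times U$. On this set the first equation in \eqref{BT} gives $z=0$, and then the second gives $R_1\Meq=0$, a contradiction. Assertion (ii) follows from Propositions~\ref{prop:kspace} and \ref{prop:transversal}(b) on $J$. Assertion (iii) holds because $y$ and $\tilde y$ are real analytic on $I$, by Appendix~\ref{app:holo}.
\end{proof}

\begin{remark}
Condition \eqref{visible} cannot be dropped. For $D=0$, the signal does not depend on the values of $R_1$ and $R_2^*$ on the set where $c^-c^+\Meq=0$. The sign condition on $\Meq$ is needed too, since replacing $(\Meq,c^+)$ by $(-\Meq,-c^+)$ leaves $m$ unchanged.
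\end{remark}

\subsubsection{Recovery of the coil sensitivity}
For a constant $g\in\mathbb C\setminus\{0\}$, the substitution
\begin{equation}\label{gauge}
(\Meq,c^+,c^-)\mapsto\Bigl(|g|\Meq,\ \frac g{|g|}\,c^+,\ \frac{c^-}g\Bigr)
\end{equation}
turns $(m,z)$ into $(gm,|g|z)$ and preserves the signal. For the Bloch ODE, $g$ may even depend on $r$. Diffusion removes this freedom.

\begin{corollary}[unknown coil]\label{cor:coil}
Let the assumptions of Theorem~\ref{thm:main} hold with $U=\Omega$, except that $\tilde y$ is measured with a possibly different sensitivity $\tilde c^-$. Assume that $c^-,\tilde c^-$ are Lipschitz and have no zeros on $\overline\Omega$, and that $D$ is positive definite almost everywhere. Assume also that $\delta v$ is time independent with $\int_\Omega\delta v\cdot\nabla\phi\,dr=0$ for all Lipschitz $\phi$. If $y=\tilde y$ on $I$, then $(\tilde x,\tilde c^-)$ arises from $(x,c^-)$ by \eqref{gauge} with a constant $g$.
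\end{corollary}
The condition on $\delta v$ holds if the flow is known, or if both flows are stationary, solenoidal and tangential to $\partial\Omega$.
\begin{proof}
Proposition~\ref{prop:kspace} gives $\tilde m=gm$ with $g=c^-/\tilde c^-$. By Proposition~\ref{prop:transversal} and Lemma~\ref{lem:excite}, $\delta D=0$ and $\delta v=2D\nabla g/g$. As $\delta v$ is real, so is $\nabla g/g$, which therefore equals $\nabla\log|g|$. Testing with $\phi=\log|g|$ shows that $g$ is constant. Now apply Theorem~\ref{thm:main} to $\tilde x$ and the image of $x$ under \eqref{gauge}.
\end{proof}

\subsection{Linearized uniqueness and stability}
In this subsection $\varrho=0$, $I=(0,\eps)$, and the boundary conditions are fixed. A \emph{direction} at $x$ is a time independent vector $h=(\delta\Meq,\delta R_1,\delta R_2^*,\delta D,\delta v,\delta c^+)$ with components in the same spaces as those of $x$ and no sign conditions. We require $\delta D=D^{1/2}ED^{1/2}$ and $\delta v=D^{1/2}\delta b$ with bounded symmetric $E$ and bounded $\delta b$.

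The operator $\mathcal L_x$ in \eqref{abstract} is affine in $x$. We denote its linear part by $\dot{\mathcal L}_h(t)\in L(V,V^*)$. For $x,\tilde x$ with the same energy space, let $w=w(x,\tilde x,h)$ solve
\begin{equation}\label{secant}
w'+\mathcal L_{\tilde x}w=-\dot{\mathcal L}_hu+(0,0,\tilde R_1\delta\Meq+\delta R_1\Meq),\qquad w(0)=(0,0,\delta\Meq),
\end{equation}
and put $w_\perp=w_1+iw_2$. For $h=\tilde x-x$ we have $w=\tilde u-u$. For $\tilde x=x$ we obtain the linearization of the state in the direction $h$.

\begin{theorem}[linearized uniqueness]\label{thm:lin}
Let $x$ be admissible, and assume \eqref{P}, \eqref{G}, and \eqref{visible} with $U=\Omega$. If $h$ is a direction at $x$ and $w=w(x,x,h)$ satisfies $\int_\Omega c^-w_\perp\,dr=0$ on $I$, then $h=0$.
\end{theorem}
\begin{proof}
Since $u\in\cW(V)$ and $\dot{\mathcal L}_h$ is regular, the right hand side of \eqref{secant} lies in $\cW(V^*)$. By Proposition~\ref{prop:state}(a), $\dd_jw_\perp=-ir_jw_\perp$ and $\dd_jw_3=0$. The proof of Proposition~\ref{prop:kspace} thus gives $w_\perp=0$. With
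\[
\ell(P,\phi)=\int_\Omega\delta D\nabla(Pm)\cdot\nabla\phi+\bigl(\delta v\cdot\nabla(Pm)+\delta R_2^*Pm\bigr)\phi\ dr,
\]
the transversal part of \eqref{secant} becomes $\ell(1,\phi)=i\gamma p\int_\Omega(c^+w_3+\delta c^+z)\phi\,dr$. Demodulation gives $\ell(P,\phi)=0$ whenever $P(0)=0$. Lemma~\ref{lem:comm} applies with
\[
S=m\,\delta D,\qquad Q=\delta D\nabla m,\qquad e=m\,\delta v,\qquad q=\delta v\cdot\nabla m+m\,\delta R_2^*.
\]
Together with Lemma~\ref{lem:excite} it successively yields $\delta D=0$, $\delta v=0$, $\delta R_2^*=0$ and $c^+w_3+\delta c^+z=0$.

The longitudinal part of \eqref{secant} now reads
\[
w_3'+A_zw_3=w_3-v\cdot\nabla w_3-R_1(w_3-\delta\Meq)-\delta R_1(z-\Meq)+\gamma\Re\bigl(i\,m\,\overline{\delta c^+p}\bigr).
\]
By Proposition~\ref{prop:state}(b), \eqref{zeta} holds with $\zeta=w_3$ and $\tilde c^+=c^+$. Step 2 in the proof of Theorem~\ref{thm:main} gives $\delta\Meq=0$, $\delta c^+=0$ and $w_3=0$. Hence $\delta R_1(z-\Meq)=0$, and Step 3 gives $\delta R_1=0$.
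\end{proof}

In finite dimensions, injectivity of a map and of its derivative lead to Lipschitz stability, also from finitely many measurements; see \cite{Bourgeois,AS}. We include the short compactness argument.

\begin{theorem}[global Lipschitz stability]\label{thm:stab}
Let $x_0$ be admissible, with diffusion tensor $D_0$, and assume \eqref{P} and \eqref{G}. Let $\mathbb X$ be a finite dimensional normed space of directions at $x_0$. Let $K\subseteq x_0+\mathbb X$ be a compact set of admissible vectors that satisfy \eqref{visible} with $U=\Omega$ and $D\ge cD_0$ for a fixed $c>0$. Then there are $t_1,\dots,t_N\in I$ and $C,\rho>0$ such that
\[
\|x-\tilde x\|\le C\max_{1\le k\le N}|y(t_k)-\tilde y(t_k)|\qquad\text{for all }x,\tilde x\in K.
\]
The same estimate holds for all bounded controls within distance $\rho$ of $(G,p)$ in $L^1(I)$.
\end{theorem}
\begin{proof}
On $K$ the tensors $D$ are uniformly comparable to $D_0$. So the energy spaces coincide, \eqref{energy} holds uniformly, \eqref{G} holds for every $x\in K$, and $\mathbb X$ consists of directions at every $x\in K$.

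Let $(t_k)$ be dense in $I$. If the assertion fails, there are bounded controls $(G_n,p_n)\to(G,p)$ in $L^1(I)$ and $x_n\ne\tilde x_n$ in $K$ whose signals satisfy
\[
\max_{k\le n}|y_n(t_k)-\tilde y_n(t_k)|\le\frac1n\|x_n-\tilde x_n\|.
\]
Along a subsequence, $x_n\to x$, $\tilde x_n\to\tilde x$ and $h_n=(\tilde x_n-x_n)/\|\tilde x_n-x_n\|\to h\ne0$. Apply \eqref{energy} first to $u_n-u$ and then to the difference of the solutions of \eqref{secant}. It shows that
\[
\frac{\tilde u_n-u_n}{\|\tilde x_n-x_n\|}\to w=w(x,\tilde x,h)\quad\text{in }C(\bar I;H),
\]
where $w$ belongs to the controls $(G,p)$. Therefore $\int_\Omega c^-w_\perp\,dr=0$ on $I$. If $x\ne\tilde x$, then $w=(\tilde u-u)/\|\tilde x-x\|$, which contradicts Theorem~\ref{thm:main}. If $x=\tilde x$, we contradict Theorem~\ref{thm:lin}.
\end{proof}

\begin{remark}\label{rem:stab}
(a) The ansatz space in \cite[Section 3.1.1]{K1} is one on which the map sending $\phi\in L^2(\Omega)$ to the Fourier transforms of $c_j^-\phi$ along the k-space trajectory is bounded below, with values in $L^q(0,T)$ for each of finitely many coils. For $T<\infty$ this map is compact by the Arzel\`a-Ascoli theorem. So that space is finite dimensional as well.

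(b) By the last sentence of Theorem~\ref{thm:stab}, a partial sum of \eqref{W} suffices for a given $K$, and so does a piecewise constant gradient.

(c) By causality and continuity, $y(t_k)$ is also the signal immediately after a pulse that is switched off at time $t_k$. Reception during transmission can thus be avoided, at the price of $N$ scans in Theorem~\ref{thm:stab} and countably many in Theorem~\ref{thm:main}.
\end{remark}

\subsection{Excitation and inversion recovery sequences}
The two scans in \cite{K1} consist of a $90^\circ$ pulse, and of a $180^\circ$ pulse followed after a time $\tau$ by a $90^\circ$ pulse. The gradient vanishes until the last pulse has ended. In this subsection $v=0$ and the boundary conditions are fixed.

\subsubsection{Instantaneous pulses}
In the limit of vanishing pulse duration, which is the model of \cite[Section 3.2]{K1}, we have \eqref{BT} with $p=0$ and different initial values. Up to a sign convention, the first scan has $m(0)=i\Meq$. The second has $z(0)=-\Meq$ and $m(\tau)=iz(\tau^-)$. We assume \eqref{G} on an interval starting at $0$ in the first scan and at $\tau$ in the second. Write $\mathcal A=A_z-1$.

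\begin{theorem}[nonlinear uniqueness from two scans]\label{thm:ideal}
Let $x,\tilde x$ be admissible, with $c^-\Meq\ne0$ on $\Omega$. If their signals agree in the first scan, then $\Meq$, $R_2^*$ and $D$ agree. If the signals also agree in the second scan, then $R_1=\tilde R_1$, provided that either $D=0$, or $\Meq$ lies in the domain of $\mathcal A$ and for some $C_0\ge0$
\[
|\mathcal A\Meq|\le C_0\Meq,\qquad\bigl(C_0+2\|R_1\|_{L^\infty}\bigr)\,\tau\,e^{C_0\tau}<2 .
\]
\end{theorem}
No closeness of $\tilde x$ to $x$ is assumed.
\begin{proof}
Propositions~\ref{prop:kspace} and \ref{prop:transversal} do not use the initial values. We apply them to the first scan and let $t\searrow0$. This gives $\delta\Meq=0$, $\delta D=0$ and $\delta R_2^*=0$. In the second scan, Proposition~\ref{prop:kspace} gives $\tilde z(\tau^-)=z(\tau^-)$. For $D=0$ we have $z(\tau^-)=(1-2e^{-R_1\tau})\Meq$, and the claim follows.

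In the other case, $\zeta=\tilde z-z$ solves $\zeta'+(\mathcal A+\tilde R_1)\zeta=\delta R_1(\Meq-z)$ on $(0,\tau)$ and vanishes at both end points. Put $E(t)=\int_0^te^{-\vartheta(\mathcal A+\tilde R_1)}d\vartheta$. Integrating by parts in Duhamel's formula gives
\[
2E(\tau)[\delta R_1\Meq]=\int_0^\tau E(\tau-t)[\delta R_1z'(t)]\,dt .
\]
By the spectral theorem, $E(\tau)$ is injective and $\|E(\tau)^{-1}E(\tau-t)\|\le1$. Hence
\[
2\|\delta R_1\Meq\|_{L^2}\le\int_0^\tau\|\delta R_1z'(t)\|_{L^2}\,dt,\qquad z'(t)=e^{-t(\mathcal A+R_1)}(\mathcal A+2R_1)\Meq .
\]
This semigroup preserves positivity by the Beurling-Deny criterion, since taking absolute values does not increase the energy. From $(\mathcal A+R_1+C_0)\Meq\ge0$ we get $e^{-t(\mathcal A+R_1)}\Meq\le e^{C_0t}\Meq$. Thus $|z'(t)|\le(C_0+2\|R_1\|_{L^\infty})e^{C_0t}\Meq$, and the condition on $\tau$ forces $\delta R_1\Meq=0$.
\end{proof}

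\subsubsection{Pulses of finite duration}
For finite pulses, the ansatz space cannot simply be removed from the two scan theorem of \cite[Section 3.1.3]{K1}. That theorem allows small errors in the flip angles, so we consider the angles $\theta$ and $2\theta$:
\begin{equation}\label{twoscans}
\gamma p_1=\frac\theta\eps\mathbf 1_{[0,\eps]},\qquad
\gamma p_2=\frac\theta\eps\bigl(2\cdot\mathbf 1_{[0,\eps]}+\mathbf 1_{[\tau+\eps,\tau+2\eps]}\bigr).
\end{equation}
The pulses end at $T_1=\eps$ and $T_2=\tau+2\eps$, respectively.

\begin{proposition}\label{prop:counter}
Let $\Omega=(0,\pi)^3$ with Neumann conditions, $c^\pm=1$, $v=0$ and $R_2^*\equiv R>0$. Let $\tau\in(0,T)$, $d_0>0$, $\rho>0$ and $\theta\in(\pi/2,\pi)$. For all sufficiently small $\eps>0$ there are $d>0$ with $|d-d_0|<\rho$ and two different continuous positive pairs $(\Meq,R_1)$, both within $\rho$ of $(1,R)$ in $L^\infty(\Omega)$, with the following property. For $D=d\operatorname{Id}$ and $k=1,2$, both pairs produce the same signal on $(0,T)$ under the pulse $p_k$, for every gradient that vanishes on $(0,T_k)$.
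\end{proposition}
\begin{proof}
The proof is a bifurcation argument and is given in Appendix~\ref{app:counter}.
\end{proof}

We do not know whether some larger finite family of finite pulse sequences, with reception only after the pulses, gives uniqueness without an ansatz space.

\subsection{Sharpness of the temporal regularity}
For $\varrho=0$ and $s\notin\mathbb N$, Theorem~\ref{thm:main}(ii) uses a gradient of class $C^s$ to determine, also after the pulse, velocities of class $C^\sigma$ in time for any $\sigma>s+1$. No $C^s$ gradient does this for $\sigma=s+1$. In particular, the lack of smoothness of the gradient is necessary for general time dependent flow.

\begin{proposition}\label{prop:sharp}
Let $D=\operatorname{Id}$, $v=0$, let $R_2^*$ be constant, and let $p=0$ on $(t_0,T)$. Suppose that $G\in C^s(J)$, $0<s\le\infty$, on an open interval $J\subseteq(t_0,T)$ on which $m\not\equiv0$. Then there is a velocity $\tilde v\not\equiv0$, smooth in $r$ and of class $C^{s+1}$ in $t$, with compact support in $(J\times\Omega)\cap\{m\ne0\}$, such that replacing $v$ by $\tilde v$ leaves $m$ unchanged.
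\end{proposition}
\begin{proof}
On $J$ we have $m'=\Delta m-(R_2^*+i\gamma\,r\cdot G)m$. Interior energy estimates bound all spatial derivatives of $m$ locally. Repeated use of the equation then shows that they are locally $C^{s+1}$ in time.

Let $\mathsf N$ be the $2\times3$ matrix with rows $\nabla\Re m$ and $\nabla\Im m$. Choose a point where its rank is maximal within $(J\times\Omega)\cap\{m\ne0\}$. Nearby the rank is constant, so the orthogonal projection $\Pi\ne0$ onto $\ker\mathsf N$ is as regular as $\mathsf N$. Take $\tilde v=\chi\Pi\xi$, with a smooth cutoff $\chi$ around this point and a vector $\xi$ that $\Pi$ does not annihilate there. Then $\tilde v\cdot\nabla m=0$. After $t_0$ the equation for $m$ does not involve $z$, so $\tilde m=m$.
\end{proof}

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:calculus}}\label{app:calculus}
All bounds below are uniform in $\eta\in[0,\varrho]$.

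(a) The Fourier transform of a compactly supported $C^\sigma$ function is $O(\jl^{-\sigma})$. We use this with some $\sigma>s+1$.

(b) Choose $\psi\in C_c^\infty(I)$ equal to one on the support of $\chi$, and put $F=\chi f_\eta$, $E=\psi g_\eta$. Then $\chi f_\eta g_\eta=FE$ and $2\pi\widehat{FE}=\widehat F*\widehat E$. It remains to note that
\[
\int_{\mathbb R}\langle\mu\rangle^{-s-1}\langle\lambda-\mu\rangle^{-\sigma}d\mu\le C\jl^{-\sigma}.
\]
Indeed, where $|\lambda-\mu|\ge|\mu|$ we have $|\lambda-\mu|\ge|\lambda|/2$. Elsewhere $|\mu|\ge|\lambda|/2$, and the integrand is at most $\langle\mu\rangle^{-\sigma}\langle\lambda-\mu\rangle^{-s-1}$.

(c) By (b), $fg\in\cE^{s+1}$. Take $\eta=\varrho$ and split the convolution at $\lambda/2$:
\[
\widehat{FE}(\lambda)=\frac1{2\pi}\int_{-\infty}^{\lambda/2}\Bigl(\widehat F(\lambda-\mu)\widehat E(\mu)+\widehat F(\mu)\widehat E(\lambda-\mu)\Bigr)d\mu .
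\]
For $\lambda>0$ and $\mu<\lambda/2$, the factors $\lambda^{s+1}\widehat F(\lambda-\mu)$ and $\lambda^{s+1}\widehat E(\lambda-\mu)$ are uniformly bounded. Along $\lambda=\lambda_{j,n}$, their limits are given by \eqref{demod} with the test functions $\chi e^{i\mu t}$ and $\psi e^{i\mu t}$. Since $\widehat F$ and $\widehat E$ are integrable, dominated convergence and Fourier inversion yield
\[
\frac{2i}{\gamma\kappa}\lambda_{j,n}^{s+1}\,\widehat{FE}(\lambda_{j,n})\to\int_I\chi(\dd_jf)_\varrho\,E+F\,\psi(\dd_jg)_\varrho\ dt,
\]
which is the product rule.

(d) From \eqref{W},
\[
\widehat{\chi(W_lg)_\eta}(\lambda)=\frac12\sum_{k=0}^\infty\lambda_{l,k}^{-s}\Bigl(e^{-(\varrho-\eta)\lambda_{l,k}}\,\widehat{\chi g_\eta}(\lambda-\lambda_{l,k})+e^{-(\varrho+\eta)\lambda_{l,k}}\,\widehat{\chi g_\eta}(\lambda+\lambda_{l,k})\Bigr).
\]
The terms with $\lambda_{l,k}\le|\lambda|/2$ sum to $O(\jl^{-\sigma})$ and the others to $O(\jl^{-s})$. Now let $\eta=\varrho$ and $\lambda=\lambda_{j,n}$. The frequencies are distinct powers of two, so every argument $\lambda\pm\lambda_{l,k}$ has modulus at least $\lambda/2$, except for $\lambda-\lambda_{j,n}=0$. This exception occurs only if $l=j$, and contributes $\frac12\lambda^{-s}\int_I\chi g_\varrho\,dt$. The other terms sum to $O(\lambda^{-\sigma})=o(\lambda^{-s})$. \qed

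\subsection{Holomorphic extension of the state}\label{app:holo}
Let $\varrho>0$, let $f\in H$ be constant, and translate time so that $I$ starts at $0$. We show that the solution of \eqref{split} extends to a continuous $V$-valued function on $I+i[-\varrho,\varrho]$ which is holomorphic in the interior.

The function $\mathbb B=B+\gamma\kappa\sum_lW_lX_l$, with values in $L(V,H)$, is continuous on the closure of this rectangle and holomorphic inside. Define
\[
u^0(t)=e^{-tA}u(0)+A^{-1}(1-e^{-tA})f,\qquad
u^{n+1}(t)=-t\int_0^1e^{-(1-\vartheta)tA}\,\mathbb B(\vartheta t)\,u^n(\vartheta t)\,d\vartheta .
\]
As $A$ is selfadjoint, $e^{-tA}$ is holomorphic for $\Re t>0$, with $\|e^{-tA}\|_{H\to V}\le(\Re t)^{-1/2}$. Fix $L>1$. On the part of the rectangle where $|t|\le L\Re t$, induction with the beta integral gives
\[
\|u^n(t)\|_V\le C_L^{\,n+1}\,\frac{|t|^{(n-1)/2}}{\Gamma((n+1)/2)} .
\]
Thus each $u^n$ is continuous on $I+i[-\varrho,\varrho]$ and holomorphic inside, and $\sum_nu^n$ converges locally uniformly there.

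On $I$ this sum is the Neumann series for Duhamel's formula. The Volterra operator in that formula has a kernel of norm at most $C(t-\vartheta)^{-1/2}$, hence spectral radius zero on $L^1(I;V)$. So the sum equals $u$ on $I$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}
Fix $\Lambda_0>0$ so large that for every $\Lambda\ge\Lambda_0$ there is $n\in\mathbb N$ with $|\Lambda/n^2-d_0|<\rho$. We take $d=\Lambda/n^2$ and look for coefficients
\[
\Meq=1+a(\xi),\qquad R_1=R+q(\xi),\qquad\xi=nr_1 .
\]
Here $a,q\in Y_0$, where $Y_j$ is the space of real cosine series $\sum_{l\ge0}f_l\cos(l\xi)$ with finite norm $\sum_l(1+l^2)^j|f_l|$.

\emph{The data map.} Up to time $T_k$ we have $m=i\mu$ with real $\mu$, and $\zeta=z+i\mu$ satisfies
\[
\zeta'-\Lambda\partial_\xi^2\zeta+(R-i\gamma p_k)\zeta=g:=R(1+a)+q(1+a-z),\qquad\zeta(0)=1+a .
\]
With $\nu_l=R+\Lambda l^2$ and $\Phi_k(\vartheta,t)=\gamma\int_\vartheta^tp_k$, the cosine coefficients obey
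\begin{equation}\label{modes}
\zeta_l(t)=e^{-\nu_lt+i\Phi_k(0,t)}(1+a)_l+\int_0^te^{-\nu_l(t-\vartheta)+i\Phi_k(\vartheta,t)}g_l(\vartheta)\,d\vartheta .
\end{equation}
The real part of \eqref{modes} is an affine fixed point equation for $z$ in the Banach algebra of cosine series with continuous coefficients and norm $\sum_l\sup_t|z_l(t)|$. It is a contraction if $\|q\|_{Y_0}<R$. Since $|\sin\Phi_k(\vartheta,T_k)|\le C(T_k-\vartheta)$, the imaginary part gives
\[
|\mu_l(T_k)|\le C(1+l^2)^{-2}\Bigl(|(1+a)_l|+\sup_t|g_l(t)|\Bigr).
\]
Write $\mu^k$ for $\mu$ in scan $k$, and $z^{k,0},\mu^{k,0}$ for the spatially constant solution with $a=q=0$. Then
\[
F(\Lambda,a,q)=\bigl(\mu^k(T_k)-\mu^{k,0}(T_k)\bigr)_{k=1,2}\in Y_2^2
\]
is defined for $\Lambda>0$ and small $(a,q)\in Y_0^2$, and $F(\Lambda,0,0)=0$. The two real equations and the above bounds extend, locally uniformly, to complex $a,q$ and to $\Re\Lambda>0$. So $F$ is real analytic.

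\emph{The linearization.} At $(a,q)=0$, the derivative of $F$ maps $(a_l,q_l)$ to $(\alpha_k(\nu_l)a_l+\beta_k(\nu_l)q_l)_{k=1,2}$, where
\begin{align*}
\alpha_k(\nu)&=e^{-\nu T_k}\sin\Phi_k(0,T_k)+R\int_0^{T_k}e^{-\nu(T_k-t)}\sin\Phi_k(t,T_k)\,dt,\\
\beta_k(\nu)&=\int_0^{T_k}e^{-\nu(T_k-t)}\sin\Phi_k(t,T_k)\,\bigl(1-z^{k,0}(t)\bigr)\,dt .
\end{align*}
Let $\mathsf D=\alpha_1\beta_2-\alpha_2\beta_1$. For fixed $\nu$ and $\eps\to0$, we have $\alpha_1\to\sin\theta$ and $\beta_1\to0$, while $\alpha_2$ stays bounded. Between the two pulses of the second scan, $1-z^{2,0}(t)\to e^{-Rt}(1-\cos2\theta)$. Therefore
\[
\mathsf D(\nu)\to\sin^2\theta\,(1-\cos2\theta)\int_0^\tau e^{-\nu(\tau-t)-Rt}\,dt>0 .
\]
In the same limit,
\[
z^{1,0}(T_1)-z^{2,0}(T_2)\to\Re\Bigl(e^{i\theta}-e^{i\theta}\bigl(1+e^{-R\tau}(e^{2i\theta}-1)\bigr)\Bigr)=4e^{-R\tau}\sin^2\theta\cos\theta<0 .
\]
Fix $\eps$ so small that $\mathsf D(R)>0$, $\mathsf D(R+\Lambda_0)>0$ and $z^{1,0}(T_1)<z^{2,0}(T_2)$. Near $t=T_k$ we have $\Phi_k(t,T_k)=\theta(T_k-t)/\eps$. Hence, as $\nu\to\infty$,
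\begin{equation}\label{highfreq}
\nu^2\begin{pmatrix}\alpha_1&\beta_1\\\alpha_2&\beta_2\end{pmatrix}(\nu)\to\frac\theta\eps\begin{pmatrix}R&1-z^{1,0}(T_1)\\R&1-z^{2,0}(T_2)\end{pmatrix},
\end{equation}
and the limit has negative determinant. So the analytic function $\mathsf D$ has finitely many zeros in $[R,\infty)$, and its last change of sign occurs at a point $R+\Lambda_*$ with $\Lambda_*>\Lambda_0$.

\emph{Bifurcation.} We use the classical degree argument of Krasnosel'skii. By \eqref{highfreq}, for large $N$ the derivative at $\Lambda_*$ is an isomorphism between the parts of $Y_0^2$ and $Y_2^2$ with $l>N$. The implicit function theorem eliminates these modes near $(\Lambda_*,0,0)$. It reduces $F=0$ to an equation $F_N(\Lambda,\cdot)=0$ on a ball in $\mathbb R^{2N+2}$, with $F_N(\Lambda,0)=0$. The Jacobian determinant at the origin is
\[
\prod_{l=0}^N\mathsf D(R+\Lambda l^2).
\]
It is nonzero in a punctured neighborhood of $\Lambda_*$, and only the factor $l=1$ changes sign at $\Lambda_*$. Choose $\Lambda_0<\Lambda_-<\Lambda_*<\Lambda_+$ with $\Lambda_\pm$ close to $\Lambda_*$. On every sufficiently small ball around the origin, $F_N(\Lambda_-,\cdot)$ and $F_N(\Lambda_+,\cdot)$ have different Brouwer degrees. By homotopy invariance, $F_N(\Lambda,\cdot)$ has a zero on the boundary of this ball for some $\Lambda\in[\Lambda_-,\Lambda_+]$.

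We thus obtain arbitrarily small solutions $(a,q)\ne0$ of $F(\Lambda,a,q)=0$. They are not constant, since on constant pairs $F$ is independent of $\Lambda$ and, as $\mathsf D(R)\ne0$, locally injective.

\emph{Conclusion.} Use such a pair once with $\xi=nr_1$ and once with $\xi=nr_2$. This gives two different media. Up to time $T_k$ their signals agree by symmetry. At time $T_k$ both have the transversal magnetization $i\mu^{k,0}(T_k)$. Afterwards $p_k=0$, so the equation for $m$ involves neither $\Meq$ nor $R_1$, and the signals agree for any gradient. \qed

\end{document}
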